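\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}_{2}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\GRTM}{\mathrm{GRTM}_{(\bar{1},1)}}
\newcommand{\PENT}{\mathrm{PENT}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}
\title[The mixed pentagon equation modulo two]{The mixed pentagon equation modulo two and the motivic Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
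We give a short proof of Hirose's theorem that Enriquez's cyclotomic
Grothendieck-Teichm\"{u}ller group of level $2$ is the motivic Galois group of
mixed Tate motives over $\ZZ[1/2]$. The upper bound comes from two substitutions
in the linearized mixed pentagon equation over $\FF$.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of a theorem of Hirose \cite{Hi}, which describes
the motivic Galois group of mixed Tate motives over $\ZZ[1/2]$ by explicit
equations. We begin with the setting and with the level one question on which
the theorem is modelled.

Write $\mathcal{G}_{N}=\mathbb{G}_{m}\ltimes\mathcal{U}_{N}$ for the de Rham
motivic Galois group of mixed Tate motives over $\ZZ[\mu_{N},1/N]$, with
$\mathcal{U}_{N}$ prounipotent. It acts on the de Rham torsor of paths from $0$
to $1$ in $\mathbb{G}_{m}\setminus\mu_{N}$. This torsor is the scheme
$\exp\ft_{3,N}^{0}$ of group-like series in noncommuting variables $e^{a}$,
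$a\in\{0\}\cup\mu_{N}$. The orbit of the series $1$ defines a morphism
\[
\lambda_{N}:\mathcal{U}_{N}\to\exp\ft_{3,N}^{0}.
\]
At level one, $\lambda_{1}$ is injective by Brown \cite{Br}, and its image lies
in Drinfeld's group $\mathrm{GRT}_{1}$ \cite{Dr}. The Deligne--Drinfeld
conjecture, which says that the image is all of $\mathrm{GRT}_{1}$, was recently
proved by OpenAI \cite{OA}; see \cite{Wi,ES} for simplifications and \cite{Hi2}
for another proof.

Enriquez \cite{En} defined an analogue $\GRTM(N)$ of $\mathrm{GRT}_{1}$ at every
level. For $N=2$ the following facts are known, and they are also the starting
point of \cite{Hi}. We grade the ring $\mathcal{O}(\exp\ft_{3,2}^{0})$ by giving
degree $n$ to the coefficient of a word of length $n$.
\begin{enumerate}[label=(\Alph*)]
\item (Deligne--Goncharov \cite{DG}.) The graded Lie algebra of $\mathcal{U}_{2}$
is free on one generator in each degree $1,3,5,\dots$. Thus
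$\mathcal{O}(\mathcal{U}_{2})$ has Hilbert series $(1-T-T^{3}-T^{5}-\cdots)^{-1}$.
The pullback $\lambda_{2}^{*}$ preserves degrees.
\item (Deligne \cite{De}.) The morphism $\lambda_{2}$ is a closed embedding; that
is, $\lambda_{2}^{*}$ is surjective.
\item (See \cite{En} and \cite[\S2]{EF}.) The defining equations of $\GRTM(2)$,
which are of geometric origin, hold on the image of $\lambda_{2}$.
\end{enumerate}
The content of Hirose's theorem is the inclusion opposite to (C).

\begin{thm}[{Hirose \cite[Theorem 3]{Hi}}]\label{thm:main}
The closed subschemes $\mathrm{im}(\lambda_{2})$ and $\GRTM(2)$ of
$\exp\ft_{3,2}^{0}$ are equal. Hence
$\mathcal{G}_{2}\simeq\mathbb{G}_{m}\ltimes\GRTM(2)$.
\end{thm}

The original proof has two parts. In \cite{Hi}, the mixed pentagon equation is
shown to imply Broadhurst duality and then the level two confluence relations;
this uses the bar construction and the double shuffle and distribution
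relations. In \cite{HS}, Hirose and Sato show that the confluence relations are
motivic and, by a $2$-adic induction on depth, that they give all motivic
relations. The proof below uses none of these results, and no filtration.

We bound the tangent space at $1$. For a commutative ring $R$, let $\fp_{n}(R)$
be the module of Lie polynomials $\psi(e^{0},e^{1},e^{-1})$ of degree $n$ over $R$
that satisfy the linearized mixed pentagon equation \eqref{eq:lin}. In the free
Lie algebra $\Lie_{\FF}(x,z)$ put $x_{j}=\mathrm{ad}(z)^{j}(x)$. By Lazard
elimination \cite[Ch.~II, \S2, Prop.~10]{Bo}, the elements $x_{0},x_{1},\dots$
freely generate the ideal generated by $x$, which contains all elements of degree
at least $2$. Theorem \ref{thm:main} follows from the next result by counting
dimensions.

\begin{thm}\label{thm:mod2}
Let $n\geq2$. The linear map
\[
\fp_{n}(\FF)\to\Lie_{\FF}(x,z),\qquad\psi\mapsto\psi(0,x,x+z)
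\]
is injective, and its image lies in the subalgebra $\Lie_{\FF}(x_{1},x_{2},\dots)$.
\end{thm}

Each assertion comes from one substitution in \eqref{eq:lin}. The first
substitution shows that $\psi(0,x,x+z)$ does not change when an element commuting
with $z$ is added to $x$. The second takes values in the infinitesimal braid Lie
algebra on four strands and gives injectivity.

Several ideas here come from earlier work. The prime $2$ plays a central role
already in \cite{De} and \cite{HS}. The plan of reducing the pentagon modulo $2$,
finding an injective projection and bounding its image is that of \cite{OA}. The
target in Theorem \ref{thm:mod2} was suggested by its level one counterpart
\cite[Theorem 2.2]{Wi}, and the step from translation invariance to the absence of
$x_{0}$ appears in \cite[\S3.3]{ES}, following Willwacher. The projection
$e^{0}\mapsto0$ at level two was studied by Markarian \cite{Ma}. Building on
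\cite{Hi,HS}, he proved that it is injective on cyclotomic associators and on a
pro-$2$ version, and he related it to the projection of \cite{OA}. Our second
substitution is a variant of the one underlying \cite[\S5]{Hi}. What appears to be
new is the first substitution, and the resulting direct proof of Theorem
\ref{thm:main}. No result at level one from the papers just mentioned is used.

Section \ref{sec:group} recalls the group $\GRTM(2)$. Section \ref{sec:lin}
linearizes the mixed pentagon equation and reduces it modulo $2$. Section
\ref{sec:subst} carries out the two substitutions, and Section \ref{sec:proof}
completes the proofs.

\section{The cyclotomic Grothendieck-Teichm\"{u}ller group}\label{sec:group}

We follow \cite{En,EF}, restricted to level $2$. Let $R$ be a commutative ring.
Lie brackets are alternating, also in characteristic $2$. The graded Lie algebra
$\ft_{4,2}(R)$ has nine generators of degree one,
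\[
t^{12},\ t^{13},\ t^{14},\qquad t_{+}^{ij},\ t_{-}^{ij}\quad(2\leq i<j\leq4).
\]
We call the following thirteen sets of generators \emph{blocks}, where
$\epsilon,\eta\in\{+,-\}$:
\begin{enumerate}[label=(B\arabic*)]
\item $\{t^{1i},t^{1j},t_{+}^{ij},t_{-}^{ij}\}$ for $2\leq i<j\leq4$;
\item $\{t_{\epsilon}^{23},t_{\epsilon\eta}^{24},t_{\eta}^{34}\}$;
\item $\{t^{1k},t_{\epsilon}^{ij}\}$ for $\{i,j,k\}=\{2,3,4\}$, $i<j$.
\end{enumerate}
The defining relations say that each member of a block commutes with the sum of
that block. In particular, an assignment of the generators extends to a
homomorphism if, for each block, the images have sum zero or commute pairwise.

The infinitesimal braid Lie algebra $\ft_{4}(R)$ is defined in the same way. Its
generators are $s^{ij}=s^{ji}$ $(1\leq i<j\leq4)$, and its blocks are
$\{s^{ij},s^{ik},s^{jk}\}$ and $\{s^{ij},s^{kl}\}$ for distinct $i,j,k,l$. In both
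algebras any two distinct generators lie in exactly one block, so the sum of all
generators is central.

For $h=h(e^{0},e^{1},e^{-1})$ and $g=g(e^{0},e^{1})$, put
$\delta(h)=h(e^{0},e^{1},0)$ and
\begin{align*}
h^{1,2,34} & =h(t^{12},\ t_{+}^{23}+t_{+}^{24},\ t_{-}^{23}+t_{-}^{24}),\\
h^{12,3,4} & =h(t^{13}+t_{+}^{23}+t_{-}^{23},\ t_{+}^{34},\ t_{-}^{34}),\\
h^{1,23,4} & =h(t^{12}+t^{13}+t_{+}^{23}+t_{-}^{23},\ t_{+}^{24}+t_{+}^{34},\ t_{-}^{24}+t_{-}^{34}),\\
h^{1,2,3} & =h(t^{12},\ t_{+}^{23},\ t_{-}^{23}),\\
g^{2,3,4} & =g(t_{+}^{23},\ t_{+}^{34}).
\end{align*}
For group-like series over a commutative $\QQ$-algebra $\mathbf{k}$, the
\emph{mixed pentagon equation} is the identity
\begin{equation}
h^{1,2,34}h^{12,3,4}=g^{2,3,4}h^{1,23,4}h^{1,2,3}\label{eq:pent}
\end{equation}
in the completed enveloping algebra of $\ft_{4,2}(\mathbf{k})$. Recall that
$\mathrm{GRT}_{1}(\mathbf{k})$ consists of the group-like series $g$ that satisfy
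Drinfeld's pentagon equation and have coefficient zero at $e^{0}e^{1}$. Put
$e^{\infty}=-e^{0}-e^{1}-e^{-1}$. Let $\tau$ be the automorphism that exchanges
$e^{1},e^{-1}$ and fixes $e^{0}$, and let $\sigma$ be the one that exchanges
$e^{0},e^{\infty}$ and fixes $e^{\pm1}$.

\begin{defn}\label{def:grtm}
A group-like series $h$ over $\mathbf{k}$ belongs to $\GRTM(2,\mathbf{k})$ when
\begin{enumerate}
\item equation \eqref{eq:pent} holds for some $g\in\mathrm{GRT}_{1}(\mathbf{k})$;
\item $h$ has coefficient zero at $e^{1}$;
\item $\tau(h)^{-1}\,\tau\sigma(h)\,\sigma(h)^{-1}\,h=1$;
\item $e^{0}+\mathrm{Ad}(h^{-1})e^{1}+\mathrm{Ad}(\tau(h)^{-1})e^{-1}
+\mathrm{Ad}(h^{-1}\sigma(h))e^{\infty}=0$.
\end{enumerate}
\end{defn}

Conditions (3) and (4) will not be used.

\begin{defn}
Let $\PENT(2)\subset\exp\ft_{3,2}^{0}$ be the closed subscheme defined by
\eqref{eq:pent} with $g=\delta(h)$. Let $Y\subset\PENT(2)$ be the closed subscheme
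on which the coefficient of $e^{0}e^{1}$ vanishes.
\end{defn}

The following observation is standard (compare \cite[Proposition 2.9]{EF}).

\begin{lem}\label{lem:inY}
We have $\GRTM(2)\subset Y$.
\end{lem}

\begin{proof}
Let $h$ and $g$ be as in Definition \ref{def:grtm}. It suffices to show that
$g=\delta(h)$. Comparing coefficients of $t^{12}$ in \eqref{eq:pent} shows that
$h$ has coefficient zero at $e^{0}$. With (2), this means that $\log\delta(h)$ has
no linear term, so $\delta(h)$ takes the value $1$ on commuting arguments. Send
$t_{+}^{23},t_{+}^{34},t_{+}^{24}$ to $u,v,-u-v$ in $\Lie_{\mathbf{k}}(u,v)$, and
the other generators to $0$. One block has sum zero and every other block has at
most one nonzero image, so this is a homomorphism. It turns \eqref{eq:pent} into
\[
h(0,-v,0)\,h(u,v,0)=g(u,v)\,h(u,-u,0)\,h(0,u,0),
\]
which says that $h(u,v,0)=g(u,v)$.
\end{proof}

\section{Linearization and reduction modulo two}\label{sec:lin}

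\begin{defn}
For $n\geq1$, let $\fp_{n}(R)$ be the set of homogeneous elements
$\psi\in\Lie_{R}(e^{0},e^{1},e^{-1})$ of degree $n$ such that
\begin{equation}
\psi^{1,2,34}+\psi^{12,3,4}=\delta(\psi)^{2,3,4}+\psi^{1,23,4}+\psi^{1,2,3}
\quad\text{in }\ft_{4,2}(R).\label{eq:lin}
\end{equation}
\end{defn}

To pass from $\QQ$ to $\FF$ we need to know that $\ft_{4,2}(\ZZ)$ has no torsion.
This is known; we deduce it from the statement over $\QQ$. Let $\ft$ be either
$\ft_{4,2}$ or $\ft_{4}$. The \emph{height} of a generator is its larger upper
index, and $\ff_{j}(R)$ denotes the free Lie algebra on the generators of height
$j$.

\begin{lem}\label{lem:free}
For every commutative ring $R$, the natural map of graded $R$-modules
\[
\ff_{2}(R)\oplus\ff_{3}(R)\oplus\ff_{4}(R)\to\ft(R)
\]
is bijective.
\end{lem}

\begin{proof}
For $R=\QQ$ this is the decomposition of $\ft$ as an iterated semidirect product
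of free Lie algebras \cite{En}, recalled for all levels in \cite[\S2]{EF}. Free
Lie algebras over $\ZZ$ are free abelian groups \cite[Ch.~II, \S2.11]{Bo}, so the
map is also injective for $R=\ZZ$.

Let $p$ and $q$ be generators of heights $i<j$. In the block containing them, all
members other than $p$ have height $j$. If $S$ is the sum of these members, then
$[p,q]=[q,S]$. Hence the image of $\ff_{i}(\ZZ)$ normalizes that of
$\ff_{j}(\ZZ)$. The sum of the three images is therefore a Lie subring containing
all generators, and the map is surjective for $R=\ZZ$. The general case follows by
tensoring with $R$.
\end{proof}

\begin{prop}\label{prop:reduce}
For all $n\geq1$ we have $\dim_{\QQ}\fp_{n}(\QQ)\leq\dim_{\FF}\fp_{n}(\FF)$.
\end{prop}

\begin{proof}
Let $D(\psi)$ be the left side of \eqref{eq:lin} minus the right side. By Lemma
\ref{lem:free}, in degree $n$ the map $D$ is given by an integer matrix that does
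not depend on $R$. Its rank over $\FF$ is at most its rank over $\QQ$.
\end{proof}

The two lowest degrees are computed by hand.

\begin{lem}\label{lem:low}
We have $\fp_{1}(\QQ)\subset\QQ e^{-1}$, and $\fp_{2}(\QQ)$ is spanned by
$2[e^{0},e^{1}]-[e^{0},e^{-1}]-[e^{1},e^{-1}]$.
\end{lem}

\begin{proof}
For $\psi=ae^{0}+be^{1}+ce^{-1}$, the coefficients of $t^{12}$ and $t_{+}^{34}$ in
$D(\psi)$ are $-a$ and $-b$. This proves the first claim. In degree two put
\[
U=[t_{+}^{24},t_{-}^{34}],\qquad V=[t_{-}^{24},t_{+}^{34}+t_{-}^{34}].
\]
These are linearly independent by Lemma \ref{lem:free}. Members of a block (B3)
commute, and the blocks (B2) give
$[t_{\epsilon}^{23},t_{\epsilon\eta}^{24}]=[t_{\epsilon\eta}^{24},t_{\eta}^{34}]
=[t_{\eta}^{34},t_{\epsilon}^{23}]$. Expanding, we find
\begin{align*}
D([e^{0},e^{1}]) & =-[t_{+}^{23}+t_{-}^{23},t_{+}^{24}]-[t_{+}^{23},t_{+}^{34}]=-U,\\
D([e^{0},e^{-1}]) & =-[t_{+}^{23}+t_{-}^{23},t_{-}^{24}]=-V,\\
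D([e^{1},e^{-1}]) & =[t_{+}^{23},t_{-}^{24}]+[t_{+}^{24},t_{-}^{23}]
-[t_{+}^{24},t_{-}^{34}]-[t_{+}^{34},t_{-}^{24}]=V-2U.
\end{align*}
The second claim follows.
\end{proof}

\section{Two substitutions}\label{sec:subst}

In this section the ground field is $\FF$. Fix $n\geq2$ and
$\psi\in\fp_{n}(\FF)$, and put
\[
\varphi=\delta(\psi),\qquad f(x,z)=\psi(0,x,x+z).
\]
Since $n\geq2$, the polynomial $\psi$ vanishes on pairwise commuting arguments,
and its value does not change when a central element is added to an argument.

Consider the semidirect product
\[
\mathfrak{L}=\Lie_{\FF}(y,x_{0},x_{1},x_{2},\dots)\rtimes\FF z,\qquad
[z,y]=0,\quad[z,x_{j}]=x_{j+1},
\]
and write $x=x_{0}$. By Lazard elimination, $x$ and $z$ generate a copy of
$\Lie_{\FF}(x,z)$ in $\mathfrak{L}$, with the $x_{j}$ as in the introduction. We
define $\alpha:\ft_{4,2}(\FF)\to\mathfrak{L}$ and
$\beta:\ft_{4,2}(\FF)\to\ft_{4}(\FF)$ on generators by
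\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccccc}
 & t^{12} & t^{13} & t^{14} & t_{+}^{23} & t_{-}^{23} & t_{+}^{24} & t_{-}^{24} & t_{+}^{34} & t_{-}^{34}\\
\hline
\alpha & 0 & z & 0 & x & x+z & y & y+z & x+y & x+y+z\\
\beta & 0 & s^{13} & 0 & s^{12} & s^{23} & 0 & s^{24} & s^{34} & s^{14}
\end{array}
\]

\begin{lem}\label{lem:hom}
Both $\alpha$ and $\beta$ are homomorphisms of Lie algebras.
\end{lem}

\begin{proof}
Because $2=0$, the map $\alpha$ sends to zero the sum of each block (B2) and of the
two blocks (B1) that contain $t^{13}$. The third block (B1) and the blocks
$\{t^{13},t_{\epsilon}^{24}\}$ are sent into the abelian subalgebra spanned by $y$
and $z$. The remaining blocks (B3) have only one nonzero image.

For $\beta$, discard the three generators sent to zero. The blocks that still have
at least two members become
\begin{align*}
\text{(B1):}\quad & \{s^{13},s^{12},s^{23}\},\ \{s^{13},s^{34},s^{14}\};\\
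\text{(B2):}\quad & \{s^{12},s^{34}\},\ \{s^{12},s^{24},s^{14}\},\ \{s^{23},s^{24},s^{34}\},\ \{s^{23},s^{14}\};\\
\text{(B3):}\quad & \{s^{13},s^{24}\}.
\end{align*}
These are the seven blocks of $\ft_{4}$.
\end{proof}

\begin{prop}\label{prop:image}
We have $\varphi=0$ and $f\in\Lie_{\FF}(x_{1},x_{2},\dots)$.
\end{prop}

\begin{proof}
Applying $\alpha$ to \eqref{eq:lin} gives
\[
\psi(0,x+y,x+y)+\psi(0,x+y,x+y+z)=\varphi(x,x+y)+\psi(0,x,x)+\psi(0,x,x+z).
\]
The first and fourth terms vanish, so
\[
f(x+y,z)=\varphi(x,x+y)+f(x,z).
\]
Write $f=F(x_{0},x_{1},x_{2},\dots)$ with $F$ a Lie polynomial. As
$\mathrm{ad}(z)^{j}(x+y)=x_{j}$ for $j\geq1$, we obtain the identity
\begin{equation}
F(x_{0}+y,x_{1},x_{2},\dots)=\varphi(x_{0},x_{0}+y)+F(x_{0},x_{1},x_{2},\dots)
\label{eq:shift}
\end{equation}
in the free Lie algebra on $y,x_{0},x_{1},\dots$, where we may specialize the
generators at will. Since $n\geq2$, we have $F(x_{0},0,0,\dots)=0$. Setting
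$x_{j}=0$ for all $j\geq1$ in \eqref{eq:shift} therefore gives
$\varphi(x_{0},x_{0}+y)=0$, so $\varphi=0$. Setting $y=x_{0}$ in \eqref{eq:shift}
gives $f=F(0,x_{1},x_{2},\dots)$.
\end{proof}

\begin{prop}\label{prop:inj}
If $f=0$, then $\psi=0$.
\end{prop}

\begin{proof}
The hypothesis says that $\psi$ vanishes whenever its first argument is zero. Since
$\beta(t^{12})=0$, the map $\beta$ kills $\psi^{1,2,34}$ and $\psi^{1,2,3}$. Also
$\varphi=0$ by Proposition \ref{prop:image}. So $\beta$ turns \eqref{eq:lin} into
\[
\psi(s^{12}+s^{13}+s^{23},\ s^{34},\ s^{14})
=\psi(s^{12}+s^{13}+s^{23},\ s^{34},\ s^{14}+s^{24}).
\]
Put $A=s^{14}+s^{24}+s^{34}$, $B=s^{34}$ and $C=s^{14}$. The first argument on each
side differs from $A$ by the sum of all generators, which is central. Hence
\[
\psi(A,B,C)=\psi(A,B,A+B).
\]
By Lemma \ref{lem:free}, the elements $A,B,C$ freely generate a Lie subalgebra of
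$\ft_{4}(\FF)$. The right side does not involve $C$, so
$\psi(A,B,C)=\psi(A,B,0)=\varphi(A,B)=0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:mod2}]
Combine Propositions \ref{prop:image} and \ref{prop:inj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d_{n}$ be the dimension of the degree $n$ part of
$\Lie_{\FF}(x_{1},x_{2},\dots)$, where $x_{j}$ has degree $j+1$. Then $d_{2}=1$,
and the Poincar\'{e}--Birkhoff--Witt theorem gives
\begin{equation}
\prod_{n\geq2}(1-T^{n})^{-d_{n}}=\frac{1}{1-T^{2}-T^{3}-\cdots}=\frac{1-T}{1-T-T^{2}}.
\label{eq:pbw}
\end{equation}
By Proposition \ref{prop:reduce} and Theorem \ref{thm:mod2}, we have
$\dim_{\QQ}\fp_{n}(\QQ)\leq d_{n}$ for $n\geq2$.

The equations of $Y$ are homogeneous. Thus $\mathcal{O}(Y)=\QQ\oplus\mathfrak{m}$
is a graded ring, where $\mathfrak{m}$ is the part of positive degree and is the
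ideal of the point $1$. The degree $n$ part of $\mathfrak{m}/\mathfrak{m}^{2}$ is
dual to the space of $\psi$ of degree $n$ with
$1+\varepsilon\psi\in Y(\QQ[\varepsilon]/\varepsilon^{2})$. This space consists of
the elements of $\fp_{n}(\QQ)$ with coefficient zero at $e^{0}e^{1}$. By Lemma
\ref{lem:low}, it has dimension at most one for $n=1$ and is zero for $n=2$.

Homogeneous lifts of a basis of $\mathfrak{m}/\mathfrak{m}^{2}$ generate the
commutative algebra $\mathcal{O}(Y)$. Its Hilbert series is therefore bounded,
coefficient by coefficient, by
\[
\frac{1}{1-T}\prod_{n\geq3}(1-T^{n})^{-d_{n}}=\frac{1-T^{2}}{1-T-T^{2}}
=\frac{1}{1-T-T^{3}-T^{5}-\cdots}.
\]
By (A), this is the Hilbert series of $\mathcal{O}(\mathcal{U}_{2})$. By (C) and
Lemma \ref{lem:inY},
\[
\mathrm{im}(\lambda_{2})\subset\GRTM(2)\subset Y,
\]
so $\lambda_{2}^{*}$ induces a graded homomorphism
$\mathcal{O}(Y)\to\mathcal{O}(\mathcal{U}_{2})$, which is surjective by (B).
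Comparing dimensions in each degree shows that it is bijective. Both inclusions
are thus equalities of schemes.
\end{proof}

\begin{rem}
The same count recovers the statement \cite[Theorem 5]{Hi} about the mixed pentagon
equation alone. If the generator of degree two is kept, \eqref{eq:pbw} bounds the
Hilbert series of $\mathcal{O}(\PENT(2))$ by $(1-T-T^{2})^{-1}$. The algebra of
motivic Euler sums has exactly this Hilbert series \cite{De}. It is a quotient of
$\mathcal{O}(\PENT(2))$, because the cyclotomic KZ associator and its translates
under $\mathbb{G}_{m}\ltimes\GRTM(2)$ satisfy the mixed pentagon equation
\cite{En}, and by (C) these include its motivic Galois conjugates. So the two
algebras coincide, and every relation among motivic Euler sums holds on
$\PENT(2)$. This applies in particular to the confluence relations, which are
motivic by \cite{HS}.
\end{rem}

\end{document}
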